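\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\coker}{coker}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}

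\title[Residual resultants without a degree count]{Residual resultants and tensor product surfaces without a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{implicitization, residual resultant, virtual resolution, Eagon--Northcott complex}
\subjclass[2020]{Primary 13P15; Secondary 13D02, 14Q10}

\begin{document}

\begin{abstract}
Duarte and Seceleanu showed that the residual resultant on $\PP^1\times\PP^1$ is the greatest common divisor of the maximal minors of a matrix taken from a virtual resolution, and that it specializes to a power of the implicit equation of a tensor product surface. We give a short proof that uses no blow-up, intersection theory or multigraded regularity. It holds in every characteristic and gives a sharp range of bidegrees.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{residual resultant} of three forms in the ideal of a finite subscheme of a surface is a polynomial in their coefficients that detects when they fail to cut out that subscheme. It was introduced by Bus\'e, Elkadi and Mourrain \cite{BEM}, and Bus\'e \cite{Bu1} computed it for local complete intersections in $\PP^2$. Duarte and Seceleanu \cite{DS} treated $\PP^1\times\PP^1$. Their main result is that a certain Eagon--Northcott complex is a virtual resolution, and that the residual resultant is the greatest common divisor of the maximal minors of its first map $\Theta_\nu$ in a suitable bidegree $\nu$ \cite[Propositions 4.4, 4.9 and 4.13]{DS}.

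The application is to \emph{tensor product surfaces}, the closed images of generically finite rational maps $\lambda:\PP^1\times\PP^1\dashrightarrow\PP^3$. When the base scheme is locally a complete intersection, the resultant specializes to $H^{\deg\lambda}$, where $H$ is the equation of the surface \cite[Proposition 5.2]{DS}. We reprove these results as Theorems \ref{thm:main} and \ref{thm:implicit}.

The proof in \cite{DS}, which follows \cite{Bu1} and is the only one we know of, compares degrees. The resultant is constructed on a blow-up by checking very ampleness, and its degree is found by intersection theory. Multigraded regularity shows that it divides the minors. A second residual scheme then provides minors of exactly the right degree. We work instead with one determinantal scheme $W$, which is integral by a dimension count. The cokernel of $\Theta_\nu$ is the module of sections of a line bundle on $W$. Hence the greatest common divisor is $h^\delta$, where $W$ maps with degree $\delta$ onto the hypersurface $h=0$ in the space of coefficients. For generic coefficients, one differentiation gives $\delta=1$. For implicitization, $W$ is the closure of the graph of $\lambda$. The degree formula and the special minors become a corollary.

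The individual ideas have precedents. Taking sections of a twisted resolution of an incidence variety is Cayley's method \cite[Chapter 3]{GKZ}. Bus\'e \cite{Bu2} applied it to the Eagon--Northcott complex of a generic map of vector bundles; here some columns of the map are fixed. Computing an exponent as a length at a generic point is the method of Bus\'e and Jouanolou \cite{BJ} for symmetric and Rees algebras; see also \cite{Bo,GZ}. Recovering a common root from the derivatives of a resultant is classical \cite{GKZ}, and square presentations of Cohen--Macaulay modules are familiar from \cite{Be}. Our contribution is to combine these so that the degree comparison is not needed.

Section \ref{s:res} constructs the resultant, and Section \ref{s:virtual} identifies the cokernel of $\Theta_\nu$. Sections \ref{s:compute} and \ref{s:implicit} deduce the two theorems. Our range of $\nu$ contains the one stated in \cite{DS}. The examples of \cite{DS} use a larger region, and Section \ref{s:examples} shows that the assertion can fail at each position in that region outside our range.

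Throughout, $k$ is an algebraically closed field of any characteristic, $\N$ contains $0$, and bidegrees are compared entrywise. Resultants and greatest common divisors are determined up to units. A \emph{maximal minor} is one that uses every row. Numbered references to \cite{DS} are to the arXiv version.

\section{The residual resultant on $\PP^1\times\PP^1$}\label{s:res}

Let $R=k[s,t,u,v]$ be the bigraded coordinate ring of $Q=\PP^1\times\PP^1$, with irrelevant ideal $B=(s,t)\cap(u,v)$. Let $G=(g_1,\dots,g_n)$ be generated by nonzero forms of bidegrees $e_j=(k_j,l_j)$. We assume that its ideal sheaf $\cG$ defines a finite scheme $Z$ that is locally a complete intersection. Put $\mu=(\min_jk_j,\min_jl_j)$ and fix bidegrees $d_i=(a_i,b_i)$, $i=0,1,2$, such that
\begin{equation}\label{eq:hyp}
d_i\ge e_j\quad\text{and}\quad d_i\ge\mu+(1,1)\qquad\text{for all } i,j.
\end{equation}
These are the hypotheses of \cite[Section 2]{DS}. Set $V_i=\Gamma(Q,\cG(d_i))$, so that $G_{d_i}\subseteq V_i\subseteq R_{d_i}$.

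Apart from textbook facts, we quote only the theorem of Eagon and Northcott \cite{EN}; see also \cite[Exercise 10.9 and Section A2.6]{Ei}.

\begin{theorem}\label{thm:EN}
Let $M$ be an $n\times(n+m-1)$ matrix over a regular ring $A$, with $m\ge1$, and let $I_n(M)$ be its ideal of maximal minors. Every prime minimal over $I_n(M)$ has height at most $m$. If none has smaller height, in particular if $I_n(M)=A$, then the Eagon--Northcott complex $EN(M)$ is a free resolution of $A/I_n(M)$, and this ring is Cohen--Macaulay.
\end{theorem}

Let $C$ be a polynomial ring over $k$ in $r\ge0$ variables, and let $\A=\Spec C$. A \emph{family} is a triple $F=(F_0,F_1,F_2)$ with $F_i\in V_i\otimes_kC$. It generates an ideal sheaf $\cF\subseteq\cG$ on $Q\times\A$. Let $W\subseteq Q\times\A$ be the scheme defined by the zeroth Fitting ideal of $\cG/\cF$, and let $\pi:W\to\A$ be the projection, which is proper.

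Concretely, $\cG$ is generated locally on $Q$ by two functions $\gamma_1,\gamma_2$ subject only to the Koszul relation; away from $Z$ take $1$ and $0$. If $F_i=\alpha_i\gamma_1+\beta_i\gamma_2$, then $W$ is defined by the maximal minors of
\begin{equation}\label{eq:local}
\begin{pmatrix}-\gamma_2&\alpha_0&\alpha_1&\alpha_2\\ \gamma_1&\beta_0&\beta_1&\beta_2\end{pmatrix}.
\end{equation}
The formation of $W$ commutes with substitutions in $C$. A closed point $(x,c)$ lies on $W$ exactly when $F(c)$ fails to generate $\cG$ at $x$. The part $W^\circ$ of $W$ over $Q\setminus Z$ is the scheme $F_0=F_1=F_2=0$.

\begin{lemma}\label{lem:integral}
Suppose that $W^\circ$ is integral of dimension $r-1$ and that the fiber of $W$ over each point of $Z$ has dimension at most $r-2$. Then $W$ is integral and Cohen--Macaulay of dimension $r-1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:EN} applied to \eqref{eq:local}, every component of $W$ has dimension at least $r-1$. So no component lies over $Z$, and $W^\circ$ is dense. Thus $W$ is irreducible of codimension three, and it is Cohen--Macaulay by the same theorem. Being generically reduced, it is reduced.
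\end{proof}

\begin{definition}
A family is \emph{integral} if $W$ is integral of dimension $r-1$ and $\pi(W)$ is a hypersurface. In this case $h\in C$ denotes the irreducible equation of $\pi(W)$, and $\delta=[k(W):k(\pi(W))]$.

A family is \emph{generic} if $C=k[y_{ij}]$ and $F_i=\sum_jy_{ij}m_{ij}$, where $m_{i1},m_{i2},\dots$ are nonzero elements of $V_i$ whose span contains $G_{d_i}$.
\end{definition}

\begin{proposition}\label{prop:generic}
A generic family is integral with $\delta=1$, and its scheme $W$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
Since $d_i\ge e_j$ for all $j$, the space $G_{d_i}$ generates $\cG(d_i)$. Hence $W^\circ$ is a vector bundle of rank $r-3$ over $Q\setminus Z$. For $z\in Z$, the values of $F_0,F_1,F_2$ in the plane $\cG\otimes k(z)$ give a linear surjection from $\A$ onto the $2\times3$ matrices. The fiber of $W$ over $z$ is the locus where the rank is at most one, which has codimension two. So Lemma \ref{lem:integral} applies.

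Since $\dim W<r$, some nonzero $\rho\in C$ vanishes on $\pi(W)$. Choose $\rho$ of least degree. It is not constant, and in characteristic $p$ it is not a $p$th power, so one of its partial derivatives is nonzero. After renumbering, this is $\partial\rho/\partial y_{i1}$ for some $i$. By minimality, it does not vanish identically on $\pi(W)$.

On the open set $m_{i1}\ne0$, the ideal of $W$ is generated by $F_0,F_1,F_2$. The derivation
\[
\frac{\partial}{\partial y_{ij}}-\frac{m_{ij}}{m_{i1}}\,\frac{\partial}{\partial y_{i1}}
\]
kills these generators, so it preserves the ideal. Applying it to $\rho$, which lies in the ideal, gives
\[
\frac{m_{ij}}{m_{i1}}=\frac{\partial\rho/\partial y_{ij}}{\partial\rho/\partial y_{i1}}\qquad\text{in }k(W).
\]
Thus every ratio of nonzero elements of $G_{d_i}$ lies in $k(\pi(W))$. By \eqref{eq:hyp}, the space $G_{d_i}$ contains $sw,tw$ and $uw',vw'$ for some nonzero forms $w,w'$. So $s/t$ and $u/v$ lie in $k(\pi(W))$, and therefore $k(W)=k(\pi(W))$. In particular $\pi(W)$ has dimension $r-1$.
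\end{proof}

\begin{definition}
The \emph{residual resultant} $\Res$ is the polynomial $h$ of the generic family in which the $m_{ij}$ form a basis of $V_i$.
\end{definition}

Thus $\Res$ is an irreducible polynomial on $V_0\times V_1\times V_2$, and it vanishes at $(f_0,f_1,f_2)$ exactly when $(f_0,f_1,f_2)$ and $G$ have different $B$-saturations. The resultant defined in \cite{BEM,DS} is an irreducible polynomial vanishing on $\pi(W^\circ)$, so it is the same one.

\begin{lemma}\label{lem:gcd}
Let $F$ be an integral family, $\cL$ a line bundle on $W$, and $C'$ either $C$ or its localization at a prime. The maximal minors of any presentation matrix of $\Gamma(W,\cL)\otimes_CC'$ have greatest common divisor $h^\delta$ in $C'$.
\end{lemma}

\begin{proof}
By the Smith normal form over a discrete valuation ring, the order of the greatest common divisor at a height one prime is the length of the module localized there. Since $h$ annihilates $\Gamma(W,\cL)$, only the prime $(h)$ contributes. The localization at $(h)$ consists of the sections of $\cL$ on the generic fiber of $W\to\pi(W)$. That fiber is $\Spec k(W)$, so the length is $\delta$.
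\end{proof}

The next statement compares different spaces of coefficients. It is used only to write $h^\delta$ as a value of $\Res$.

\begin{proposition}\label{prop:special}
For every integral family, $\Res(F)=h^\delta$.
\end{proposition}

\begin{proof}
The zero set of $\Res(F)$ is $\pi(W)$, so it is enough to prove the equality in $C_{(h)}$. Let $U$ and $W_U$ be the coefficient ring and the scheme of the family defining $\Res$. Then $F$ arises by a substitution $U\to C$. Let $\fp\subset U$ be the preimage of $(h)$.

The fiber of $W_U$ over $\fp$ is finite and nonempty, since a field extension turns it into $\Spec k(W)$. A proper morphism is finite over a neighborhood of a point with finite fiber. So the restriction of $W_U$ over $U_\fp$ is $\Spec N$ for a finite $U_\fp$-algebra $N$, and
\[
N=\Gamma(W_U,\cO)_\fp,\qquad N\otimes_{U_\fp}C_{(h)}=\Gamma(W,\cO)_{(h)}.
\]
By Proposition \ref{prop:generic}, the localizations of $N$ at its maximal ideals are Cohen--Macaulay of dimension $\dim U_\fp-1$. By the Auslander--Buchsbaum formula, $N$ has projective dimension one over $U_\fp$. Being a torsion module, it is presented by a square matrix. By Lemma \ref{lem:gcd}, the determinant of this matrix is $\Res$. By the same lemma, its image in $C_{(h)}$ is $h^\delta$.
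\end{proof}

\section{A virtual resolution and its strands}\label{s:virtual}

Put $T=R\otimes_kC$, with $C$ in bidegree $(0,0)$. A complex of finitely generated free bigraded $T$-modules is a \emph{virtual resolution} of a module if its sheafification on $Q\times\A$ resolves the sheaf of that module \cite{BES}. Exactness of the sheafified complex in positive degrees means that the higher homology is $B$-torsion.

In this section and the next we assume, as in \cite[Section 4]{DS}, that $G$ has a Hilbert--Burch resolution
\[
0\longrightarrow\bigoplus_{l=1}^{n-1}R(-e'_l)\stackrel{\varphi}{\longrightarrow}\bigoplus_{j=1}^nR(-e_j)\longrightarrow G\longrightarrow0.
\]
Taking determinants on $Q\setminus Z$ gives $\sum e'_l=\sum e_j$. Each column of $\varphi$ has a nonzero entry, so $e'_l\ge\mu$.

Let $\Psi$ be an $n\times3$ matrix with entries $\Psi_{ji}\in T_{d_i-e_j}$, and consider the family $F_i=\sum_j\Psi_{ji}g_j$. The $n\times(n+2)$ matrix $\Phi=(\varphi\mid\Psi)$ presents $GT/(F_0,F_1,F_2)$, so $I_n(\Phi)$ defines $W$. View $\Phi$ as a map $E'\to E$ of free bigraded $T$-modules. Its row degrees are the $e_j$, and its column degrees are the $e'_l$ and the $d_i$. The complex $EN(\Phi)$ is
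\[
0\to P_3\to P_2\to P_1\stackrel{\Theta}{\longrightarrow}P_0=T,\qquad
P_i=\textstyle\bigwedge^{n+i-1}E'\otimes(\Sym^{i-1}E)^*\otimes(\bigwedge^nE)^*\quad(i\ge1).
\]
Let $\Theta_\nu$ be the matrix over $C$ of $\Theta$ in bidegree $\nu$. Its rows are indexed by the monomials of $R_\nu$. Its columns list the coefficients of those monomial multiples of the maximal minors of $\Phi$ that have bidegree $\nu$. Set
\[
\sigma=d_0+d_1+d_2-2\mu,
\]
and note that $\sigma\ge(3,3)$ by \eqref{eq:hyp}.

\begin{proposition}\label{prop:strand}
Suppose that $W$ is empty or has codimension three. Then $EN(\Phi)$ is a virtual resolution of $T/I_n(\Phi)$. For $\nu\ge\sigma-(1,1)$, its strand of bidegree $\nu$ is a free resolution of the $C$-module $\Gamma(W,\cO_W(\nu))$. In particular, $\Theta_\nu$ presents this module.
\end{proposition}

\begin{proof}
Write $\cP_i$ for the sheaf of $P_i$. Theorem \ref{thm:EN}, applied on the standard affine charts of $Q\times\A$, shows that
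\begin{equation}\label{eq:sheaves}
0\to\cP_3(\nu)\to\cP_2(\nu)\to\cP_1(\nu)\to\cP_0(\nu)\to\cO_W(\nu)\to0
\end{equation}
is exact for every $\nu$. This is the first assertion.

For $i\ge1$, a basis element of $P_i$ omits $3-i$ columns in its first factor and chooses $i-1$ rows in its second. Since $\sum e'_l=\sum e_j$, its bidegree is $d_0+d_1+d_2$ minus the degrees of these columns and rows. There are two of them in all, each at least $\mu$. So every basis element of the complex has bidegree at most $\sigma$.

For $\nu\ge\sigma-(1,1)$, each $\cP_i(\nu)$ is therefore a sum of line bundles $\cO(a,b)$ with $a,b\ge-1$. By the K\"unneth formula these have no higher cohomology, and their modules of sections are $T_{(a,b)}$. Hence \eqref{eq:sheaves} stays exact on global sections.
\end{proof}

\begin{remark}
The case $C=k$, $W=\emptyset$ gives \cite[Corollary 4.7]{DS}. The hypothesis of \cite[Proposition 4.4]{DS} says that $W$ does not contain $\{z\}\times\A$ for any $z\in Z$. As $W^\circ$ has codimension three there, so does $W$, and that statement is covered as well.
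\end{remark}

\section{Computing the residual resultant}\label{s:compute}

Call $\Psi$ \emph{generic} if the coefficients of its entries are the variables of $C$. The family $F$ is then generic, the $m_{ij}$ being the monomial multiples of $g_1,\dots,g_n$ of bidegree $d_i$.

\begin{theorem}\label{thm:main}
Let $\Psi$ be generic, or more generally let its family $F$ be integral. Then $EN(\Phi)$ is a virtual resolution of $T/I_n(\Phi)$, and the following hold for every $\nu\ge\sigma-(1,1)$.
\begin{enumerate}
\item The greatest common divisor of the maximal minors of $\Theta_\nu$ is $h^\delta=\Res(F)$. For generic $\Psi$ this polynomial is irreducible.
\item For $c\in\A(k)$, the matrix $\Theta_\nu(c)$ is surjective if and only if $I_n(\Phi(c))$ has no zero on $Q$, if and only if $\Res(F(c))\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A generic family is integral with $\delta=1$ by Proposition \ref{prop:generic}. By Proposition \ref{prop:strand}, the complex is a virtual resolution and $\Theta_\nu$ presents $\Gamma(W,\cO_W(\nu))$. Now (1) follows from Lemma \ref{lem:gcd} and Proposition \ref{prop:special}.

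In (2), the last two conditions both say that $F(c)$ generates $\cG$. If it does, Proposition \ref{prop:strand} for the constant family $F(c)$ gives $\coker\Theta_\nu(c)=0$. If it does not, every form in the image of $\Theta_\nu(c)$ vanishes at one fixed point of $Q$, so the image is not $R_\nu$.
\end{proof}

\begin{remark}\label{rem:region}
The region in \cite[Proposition 3.14]{DS}, given there for $d_0=d_1=d_2$, is $\sigma+\St_{-3}+\N^2$, where $\St_{-3}=\{(3,0),(2,1),(1,2),(0,3)\}$. It lies in our range. The examples of \cite{DS} use $\sigma-\St_{-3}+\N^2$ instead. The interior of that region, in the sense of \cite{DS}, consists of our range together with the four half-lines
\[
\sigma+(-2,j),\quad\sigma+(j,-2),\quad\sigma+(-3,j+1),\quad\sigma+(j+1,-3)\qquad(j\in\N).
\]
Example \ref{ex:sharp} shows that the theorem is false in general at each of these positions.
\end{remark}

The two degree statements on which the earlier proof rests \cite[Propositions 2.7 and 4.12]{DS} now follow from the theorem. We record them because they justify \cite[Algorithm 4.14]{DS}. They are not used below.

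\begin{cor}
For generic $\Psi$, the polynomial $\Res(F)$ has degree $N_0=a_1b_2+a_2b_1-\deg Z$ in the coefficients of $F_0$, and so does some nonzero maximal minor of $\Theta_\nu$. The analogous statements hold for $F_1$ and $F_2$, and three minors so chosen have greatest common divisor $\Res(F)$.
\end{cor}

\begin{proof}
Work over the field $K$ of rational functions in the coefficients of $F_1$ and $F_2$. These two forms generate $\cG$ near $Z$. At any other point their vanishing imposes two independent linear conditions on the coefficients. So their common zero scheme is the disjoint union of $Z$ and a finite $K$-scheme $Y$, which has length $N_0$ by B\'ezout's theorem.

Let $\Phi'$ be $\Phi$ without the column of $F_0$. Then $I_n(\Phi')$ defines $Y$, and the terms of $EN(\Phi')$ are summands of the $P_i$. The proof of Proposition \ref{prop:strand} therefore shows that $I_n(\Phi')_\nu$ has codimension $N_0$ in $R_\nu\otimes K$. Choose columns of $\Theta_\nu$ coming from $\Phi'$ that form a basis of this subspace, and complete them to a basis of $R_\nu\otimes K$ by $N_0$ further columns. The latter are linear in the coefficients of $F_0$, so we obtain the required minor.

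Over $K$, the scheme $W$ is cut out on $Y$ by $F_0$. So $\coker\Theta_\nu$ is also presented by multiplication by $F_0$ on the sections over $Y$, which is an $N_0\times N_0$ matrix of linear forms. By the theorem, its determinant is $\Res(F)$ up to a factor in $K^*$. Finally, the $i$th minor divided by $\Res(F)$ involves no coefficient of $F_i$, so the three quotients have no common factor.
\end{proof}

\section{Implicit equations of tensor product surfaces}\label{s:implicit}

Return to the hypotheses of Section \ref{s:res}, with $d_0=d_1=d_2=d$. Let $p_0,\dots,p_3\in R_d$ generate an ideal with the same $B$-saturation as $G$. Suppose that the closed image of $\lambda=[p_0:p_1:p_2:p_3]$ is a surface, with irreducible equation $H(X_0,X_1,X_2,X_3)$. Let $\deg\lambda$ be the degree of $\lambda$ onto this surface. Consider the family
\[
F_i=p_i-X_ip_3\quad(i=0,1,2),\qquad C=k[X_0,X_1,X_2].
\]

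\begin{lemma}\label{lem:graph}
If $p_3\ne0$, this family is integral, with $h=H(X_0,X_1,X_2,1)$ and $\delta=\deg\lambda$.
\end{lemma}

\begin{proof}
The form $p_3$ has no zero on $W^\circ$, since all four $p_i$ would vanish there. So $W^\circ$ is the graph of $(p_0/p_3,p_1/p_3,p_2/p_3)$ over the open set $p_3\ne0$. It is integral of dimension two.

Let $(z,c)$ be a closed point of $W$ with $z\in Z$. Then some nonzero linear form $\ell$ on the plane $\cG(d)\otimes k(z)$ satisfies $\ell(p_i)=c_i\,\ell(p_3)$ for $i=0,1,2$. The four $p_i$ span this plane, so $\ell(p_3)\ne0$ and
\[
[c_0:c_1:c_2:1]=[\ell(p_0):\ell(p_1):\ell(p_2):\ell(p_3)].
\]
As $\ell$ varies, the right side traces a line. So the fiber over $z$ has dimension at most one. By Lemma \ref{lem:integral}, $W$ is integral and the graph is dense in it, which gives $h$ and $\delta$.
\end{proof}

\begin{theorem}\label{thm:implicit}
We have
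\[
\Res(p_0-X_0p_3,\ p_1-X_1p_3,\ p_2-X_2p_3)=H(X_0,X_1,X_2,1)^{\deg\lambda}.
\]
Suppose also that $G$ has a Hilbert--Burch resolution and that $p_i=\sum_j\eta_{ji}g_j$ with $\eta_{ji}\in R_{d-e_j}$. Put $\Psi_{ji}=\eta_{ji}-X_i\eta_{j3}$. Then $EN(\Phi)$ is a virtual resolution of $T/I_n(\Phi)$, and for every $\nu\ge3d-2\mu-(1,1)$ the polynomial above is the greatest common divisor of the maximal minors of $\Theta_\nu$.
\end{theorem}

\begin{proof}
If $p_3\ne0$, combine Lemma \ref{lem:graph} with Proposition \ref{prop:special} and Theorem \ref{thm:main}. If $p_3=0$, then $H=X_3$ and $W=\emptyset$. In that case $\Res(F)$ has no zeros, and Proposition \ref{prop:strand} gives the virtual resolution and the surjectivity of $\Theta_\nu$. All three polynomials are then nonzero constants.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}[Sharpness of the range]\label{ex:sharp}
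Fix $j\in\N$, put $q=j+2$, and take
\[
G=(su^q,\ sv^q,\ tu^q),\qquad
\varphi=\begin{pmatrix}v^q&t\\-u^q&0\\0&-s\end{pmatrix},\qquad d_0=d_1=d_2=(2,q+1).
\]
The maximal minors of $\varphi^{\top}$ generate the height two ideal $G$, so $\varphi$ is a Hilbert--Burch matrix. The scheme $Z=V(s,u^q)$ is a complete intersection, \eqref{eq:hyp} holds, and $\sigma=(4,q+3)$. For generic $\Psi$, the matrix $\Phi$ has three maximal minors in each of the bidegrees $(2,q+1)$, $(2,q+2)$ and $(3,2)$, and one in bidegree $(3,3)$.

At $\nu=\sigma+(-3,j+1)$ the matrix $\Theta_\nu$ has no columns. At $\nu=\sigma+(-2,j)=(2,2j+5)$ it has $6j+18$ rows and only $3(j+3)+3(j+2)=6j+15$ columns. In both cases no specialization is surjective, and both parts of Theorem \ref{thm:main} fail. Exchanging the factors of $Q$ deals with the other two half-lines of Remark \ref{rem:region}.
\end{example}

\begin{example}[Smaller bidegrees for particular ideals]
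Splitting \eqref{eq:sheaves} into short exact sequences shows that $\Theta_\nu$ presents $\Gamma(W,\cO_W(\nu))$ as soon as $\cP_1(\nu)$ and $\cP_2(\nu)$ have no higher cohomology and $H^2(\cP_3(\nu))=0$. This happens if every basis element of $P_1$ and $P_2$ has bidegree at most $\nu+(1,1)$, and no basis element of $P_3$ has bidegree at least $\nu+(2,2)$. Such a $\nu$ satisfies $\nu\ge d_0-(1,1)\ge(0,0)$, and the proofs of Theorems \ref{thm:main} and \ref{thm:implicit} apply to it unchanged. The table shows that this covers all the bidegrees outside our range that are used in \cite[Examples 6.1, 6.2 and 6.5]{DS}.
\[
\begin{array}{c|c|c|c|c|c}
G&d&P_1&P_2&P_3&\nu\\ \hline
(s,v)&(1,1)&(1,1)&(1,2),(2,1)&(1,3),(2,2),(3,1)&(1,1)\\
(uv,s)&(1,2)&(1,2)&(1,4),(2,2)&(1,6),(2,4),(3,2)&(1,3),(1,6)\\
(sv,tu)&(2,2)&(2,2)&(3,3)&(4,4)&(2,3)
\end{array}
\]
\end{example}

\end{document}
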